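\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\qI}{\mathtt{I}}
\newcommand{\dt}{\mathsf{dt}}
\newcommand{\nd}{\mathsf{nd}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\topn}{\mathit{top}}
\newcommand{\len}{\mathit{len}}
\newcommand{\bnd}{\mathsf{bnd}}
\newcommand{\mix}{\mathsf{mix}}

\title{Index Quantifiers: Short Proofs of\\ Elimination and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

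\begin{document}
\maketitle

\begin{abstract}
Kuperberg, Niwiński, Parys, and Skrzypczak extended monadic second-order logic (MSO) by quantifiers saying that a formula, with its parameters fixed, is recognised by an automaton of a prescribed Rabin-Mostowski index. They proved that these quantifiers can be effectively eliminated over $\omega$-words, and that they make the theory of the binary tree undecidable. We give short proofs of both theorems.

Over $\omega$-words, a Ramsey factorisation of the parameter reduces the quantifier to one of finitely many games without parameters. Over trees, a pigeonhole argument on an uncountable chain of sets shows that the safety quantifier expresses boundedness. A direct encoding of Minsky machines then gives undecidability.
\end{abstract}

\section{Introduction}

Monadic second-order logic is decidable over $\omega$-words~\cite{buchi} and over the infinite binary tree~\cite{rabin}. A natural way to test the limits of these results is to turn a property of languages into a quantifier. Sometimes nothing changes, as with cardinality quantifiers~\cite{bkr}. Sometimes decidability is lost, as with the unbounding quantifier~$\mathsf U$~\cite{bpt}.

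Kuperberg, Niwiński, Parys, and Skrzypczak~\cite{knps} carried out this test for the Rabin-Mostowski index, that is, the range of priorities needed by a parity automaton. Their formula
\[\qI^D_\CR X.\,\varphi(W,X)\]
holds for a parameter $\bar w$ if some automaton of type $D$ and index $\CR$, chosen for this $\bar w$ and reading both $\bar w$ and $\bar x$, accepts precisely when $\varphi(\bar w,\bar x)$ holds. Without the parameter this is the classical index problem, solved for $\omega$-words by Wagner~\cite{wagner}. The two main theorems of~\cite{knps} say that the quantifier can be effectively eliminated over $\omega$-words, and that over trees even its safety version is undecidable. We reprove both in full, as Theorems~\ref{thm:words} and~\ref{thm:trees}.

For $\omega$-words, the proof in~\cite{knps} uses a game on an infinite arena determined by $\bar w$. A winning strategy is encoded in MSO, uniformised, and implemented by a transducer with lookahead. The lookahead is then removed, and the output is padded using Wilke algebras. We instead remove the parameter before looking for a strategy. After a Ramsey factorisation of $\bar w$, all factors but the first allow the same behaviours. This leaves a game without parameters, to which the B\"uchi-Landweber theorem applies directly. The only construction that remains is a transducer that finds such a factorisation while reading the input.

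For trees, the proof in~\cite{knps} expresses boundedness by diagonalising against all monotone safety automata, with a Ramsey argument and a rearrangement of runs at each stage. It then adapts the undecidability proof for MSO+$\mathsf U$. We replace the diagonalisation by one observation: among uncountably many nested parameters, two must be served by the same automaton. Ordinary pumping then suffices. We also give the rest of the reduction in full, so the only external result used for trees is the undecidability of Minsky machines.

Several ingredients come from earlier work. The game in which one player answers with priorities is the Wadge-style game used in~\cite{knps}. Playing with types of factors, and the two homomorphisms we use for this, follow the semigroup game of Holtmann, Kaiser, and Thomas~\cite{hkt}. Confirming a cut by two consecutive idempotent factors is a step of~\cite{knps}, attributed there to Thomas; see~\cite{choueka,thomas} for classical forms of this idea. Our boundedness formula and its pumping step are variants of those in~\cite{knps}. Comparing cardinalities through \emph{asymptotic mixes}, and using this to check repeated runs of a Minsky machine, are ideas of Bojańczyk, Parys, and Toruńczyk~\cite{bpt}. Their argument becomes shorter in the tree, where each node has unlimited room below it to store a number.

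\section{Preliminaries}

Alphabets are finite and non-empty. We identify a pair of words of equal length with a word $\langle u,x\rangle$ over the product alphabet. For an $\omega$-word $\bar w$, we write $\bar w[m,n)$ for its factor at positions $m,\dots,n-1$, and $\bar w[m,\infty)$ for its suffix from position $m$. Factors in a factorisation are always finite and non-empty. The nodes of the binary tree are the words in $\{\dL,\dR\}^*$, ordered by the prefix relation.

\paragraph{Parity indices.}
An \emph{index} $\CR$ consists of a set of priorities $A_\CR=\{i,\dots,j\}\subseteq\N$ and a language $L_\CR\subseteq (A_\CR)^\omega$. For the \emph{strong} index $\CP_{i,j}$, this language contains the sequences with even $\limsup$. For the \emph{weak} index $\CW_{i,j}$, it contains those with even $\sup$. The indices $\CP_{1,2}$, $\CP_{0,1}$, and $\CW_{0,1}$ are called \emph{B\"uchi}, \emph{co-B\"uchi}, and \emph{safety}. The following is immediate.

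\begin{fact}\label{fact:max}
Factorising a sequence of priorities and replacing each factor by its maximum does not affect membership in $L_\CR$.
\end{fact}

\paragraph{Automata and transducers.}
Automata have finitely many states and carry priorities on transitions. They are complete: each state has a transition on each letter. A run over an $\omega$-word is accepting if its sequence of priorities is in $L_\CR$. A run over a tree is accepting if this holds on every branch. In particular, a safety run is accepting if and only if it uses only priority~$0$. For trees, deterministic means top-down deterministic.

A \emph{transducer} is a deterministic finite-state machine that outputs one letter for each letter read. A deterministic $\omega$-word automaton of index $\CR$ is thus a transducer with outputs in~$A_\CR$.

\paragraph{Monadic second-order logic.}
Monadic variables range over labellings by fixed alphabets. Sets are labellings by $\{0,1\}$, and first-order variables are treated as singletons. Over $\omega$-words, MSO formulae and non-deterministic B\"uchi automata can be effectively translated into each other~\cite{buchi}. The languages they define are called \emph{$\omega$-regular}.

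\paragraph{Games.}
Let $L\subseteq(A\times B)^\omega$. In each round of the game given by $L$, Player~I picks a letter of $A$ and Player~II replies with a letter of $B$. Player~II wins if the resulting $\omega$-word is in $L$.

\begin{theorem}[B\"uchi and Landweber~\cite{bl}]\label{thm:bl}
Given an $\omega$-regular $L$, one can decide whether Player~II has a winning strategy. If so, some transducer from $A$ to $B$ realises a winning strategy.
\end{theorem}

\paragraph{Index quantifiers.}
Consider a formula $\varphi(W,X)$, where $W$ combines all its free variables other than $X$ into one variable over a product alphabet $A_W$. Let $A_X$ be the alphabet of $X$. A \emph{witness} for a value $\bar w$ of $W$ is an automaton $\CA$ over $A_W\times A_X$ such that, for all $\bar x$,
\[\CA\text{ accepts }\langle\bar w,\bar x\rangle\iff\varphi(\bar w,\bar x).\]
The formula $\qI^D_\CR X.\,\varphi(W,X)$ holds for $\bar w$ if $\bar w$ has a witness of index $\CR$ that is deterministic (for $D=\dt$) or possibly non-deterministic (for $D=\nd$). The definition for trees is the same. As in~\cite{knps}, a witness reads only the variables that occur free in $\varphi$. The logic with all these quantifiers is denoted MSO+$\qI$.

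\section{Index quantifiers over $\omega$-words}

\begin{theorem}[\cite{knps}]\label{thm:words}
Over $\omega$-words, every formula of MSO+$\qI$ can be effectively translated into an equivalent formula of MSO.
\end{theorem}

We eliminate quantifiers from the inside out, keeping the set of free variables unchanged. So it suffices to treat $\qI^D_\CR X.\,\varphi(W,X)$ with $\varphi$ in MSO.

As in~\cite{knps}, standard constructions reduce the case $D=\nd$ to $D=\dt$. Shift the priorities by an even number so that the least one, $i$, is $0$ or $1$. There are four cases.
\begin{itemize}
\item For $\CP_{i,j}$ with $j\ge2$, a B\"uchi automaton for $\varphi$ is a witness for every parameter, so the formula is always true.
\item For $\CP_{i,j}$ with $j\le1$, automata can be determinised without changing the index. This is trivial for a single priority, and is the breakpoint construction~\cite{mh} for co-B\"uchi automata.
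\item For $\CW_{i,j}$ with $j\le2$, the same is true. Track the pairs (current state, greatest priority so far) of all partial runs. Output $2$ if some pair contains $2$, and otherwise the least priority in a pair. This is correct by completeness and K\"onig's lemma.
\item For $\CW_{i,j}$ with $j\ge3$, the automata are equivalent to co-B\"uchi automata, so we can use $\qI^\dt_{\CP_{0,1}}$. Indeed, a co-B\"uchi automaton simulates a weak one by outputting the parity of the greatest priority so far. Conversely, a weak automaton outputs $1$ until a guessed moment, and afterwards outputs the co-B\"uchi priority increased by~$2$.
\end{itemize}
From now on $D=\dt$, and $\CR$ is an arbitrary strong or weak index.

\subsection{A game without parameters}

Take a B\"uchi automaton $\CB$ for $\varphi$. For $z\in(A_W\times A_X)^+$, let $\alpha(z)$ be the set of triples $(p,k,q)$ such that $\CB$ has a path from $p$ to $q$ that reads $z$ and has greatest priority $k$. Then $\alpha$ is a homomorphism onto a computable finite semigroup $S$.

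Let $L\subseteq S^\omega$ be the language of the B\"uchi automaton that has the states and initial states of $\CB$, and moves on a letter $t$ from $p$ to $q$ with priority $k$ whenever $(p,k,q)\in t$. By Fact~\ref{fact:max}, for every factorisation $\langle\bar w,\bar x\rangle=z_0z_1\cdots$ we have
\begin{equation}\label{eq:types}
\varphi(\bar w,\bar x)\iff\alpha(z_0)\alpha(z_1)\cdots\in L.
\end{equation}

For $u\in (A_W)^+$, collect all the values that $u$ allows:
\[h(u)=\{\alpha(\langle u,x\rangle)\mid x\in (A_X)^{|u|}\}.\]
This is a homomorphism into the finite semigroup of non-empty subsets of $S$, multiplied elementwise. Let $s,e$ be such subsets, with $e\cdot e=e$. An \emph{$(s,e)$-factorisation} of $\bar w$ is a factorisation $\bar w=u_0u_1\cdots$ with $h(u_0)=s$ and $h(u_n)=e$ for all $n\ge1$. The words that have one form the effectively $\omega$-regular language
\[K_{s,e}=h^{-1}(s)\cdot\big(h^{-1}(e)\big)^\omega.\]
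Every $\bar w$ lies in some $K_{s,e}$, by Ramsey's theorem for the colouring of pairs $0<m<n$ by $h(\bar w[m,n))$.

Define the game $\CG(s,e)$ as follows. In round $n$, Player~I picks $t_n\in S$, subject to $t_0\in s$ and $t_n\in e$ for $n\ge1$. Player~II replies with $k_n\in A_\CR$, and wins if
\[k_0k_1\cdots\in L_\CR\iff t_0t_1\cdots\in L.\]
Counting illegal moves as losing for Player~I, this is a game to which Theorem~\ref{thm:bl} applies.

\begin{lemma}\label{lem:game}
Let $\bar w\in K_{s,e}$. Then $\qI^\dt_\CR X.\,\varphi(\bar w,X)$ holds if and only if Player~II has a winning strategy in $\CG(s,e)$.
\end{lemma}

This lemma implies Theorem~\ref{thm:words}. The parameters that satisfy the quantified formula are exactly those in the union of the languages $K_{s,e}$ for which Player~II wins $\CG(s,e)$. This union is finite, and it is computable by Theorem~\ref{thm:bl}. Hence we can write an MSO formula defining it.

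\subsection{Finding a factorisation}

To use a strategy in $\CG(s,e)$, an automaton has to turn its input into moves of Player~I. It may do so with a delay. Below, an output $\varepsilon\notin S$ means that nothing is reported.

\begin{lemma}\label{lem:online}
For every $\bar w\in K_{s,e}$ there is a transducer $\theta$ from $A_W\times A_X$ to $S\cup\{\varepsilon\}$ with the following property. For every $\bar x$, its output on $\langle\bar w,\bar x\rangle$, with the letters $\varepsilon$ erased, is $\alpha(z_0)\alpha(z_1)\cdots$ for some factorisation $\langle\bar w,\bar x\rangle=z_0z_1\cdots$ that projects to an $(s,e)$-factorisation of $\bar w$.
\end{lemma}

\begin{proof}
Put $\bar z=\langle\bar w,\bar x\rangle$ and $V=h^{-1}(e)$, so that $VV\subseteq V$. Fix an $(s,e)$-factorisation $u_0u_1\cdots$ of $\bar w$. We describe $\theta$ using three numbers $c<m\le n$: the last cut $c$, the time $m$ of the last report, and the number $n$ of letters read. The invariant is $\bar w[c,\infty)\in V^\omega$.

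First $\theta$ stores $|u_0u_1|$ letters, reports $\alpha(\bar z[0,|u_0|))$, and sets $c=|u_0|$ and $m=|u_0u_1|$. After each further letter, it tests whether there is $d$ with
\begin{equation}\label{eq:test}
m\le d<n\qquad\text{and}\qquad h(\bar w[c,d))=h(\bar w[d,n))=e.
\end{equation}
If not, it outputs $\varepsilon$. Otherwise it reports $\alpha(\bar z[c,d))$ for one such $d$, and sets $c:=d$ and $m:=n$.

The test always succeeds eventually, because any two cuts beyond $m$ in a factorisation of $\bar w[c,\infty)$ into words from $V$ satisfy~\eqref{eq:test}. To see that a successful test preserves the invariant, take a cut $\ell>n$ of such a factorisation. By~\eqref{eq:test} we have $h(\bar w[d,n))=e=h(\bar w[c,n))$. Multiplying on the right by $h(\bar w[n,\ell))$ gives
\[h(\bar w[d,\ell))=h(\bar w[c,\ell))=e,\]
and so $\bar w[d,\infty)\in V^\omega$. Thus there are infinitely many reports, and they have the required form.

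Finally, finite memory suffices. Let $\gamma(\langle u,x\rangle)=(\alpha(\langle u,x\rangle),h(u))$, which is a homomorphism into a finite semigroup. After the initial stage, $\theta$ stores only
\[p=\gamma(\bar z[c,n))\qquad\text{and}\qquad P=\big\{\big(\gamma(\bar z[c,d)),\gamma(\bar z[d,n))\big)\mid m\le d<n\big\}.\]
On a letter $a$, it multiplies the second component of every pair in $P$ by $\gamma(a)$, adds the pair $(p,\gamma(a))$ to $P$, and multiplies $p$ by $\gamma(a)$. The test asks for a pair $(r,r')\in P$ in which both $h$-components equal $e$. If there is one, $\theta$ takes the first in some fixed order, reports the $\alpha$-component of $r$, and sets $p:=r'$ and $P:=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Suppose that $\CA$ is a deterministic witness of index $\CR$ for $\bar w$. Fix an $(s,e)$-factorisation $u_0u_1\cdots$ of $\bar w$. In round $n$, Player~I plays some $t_n\in h(u_n)$. Player~II picks $x_n$ with $\alpha(\langle u_n,x_n\rangle)=t_n$, continues the run of $\CA$ over $\langle u_n,x_n\rangle$, and replies with the greatest priority $k_n$ seen on this factor. For $\bar x=x_0x_1\cdots$, Fact~\ref{fact:max} and~\eqref{eq:types} give
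\[k_0k_1\cdots\in L_\CR\iff\CA\text{ accepts }\langle\bar w,\bar x\rangle\iff\varphi(\bar w,\bar x)\iff t_0t_1\cdots\in L.\]
So this strategy is winning.

Conversely, suppose that Player~II has a winning strategy. By Theorem~\ref{thm:bl}, some transducer $\sigma$ realises one. Let $\CA$ run the transducer $\theta$ of Lemma~\ref{lem:online}. When $\theta$ reports a letter, $\CA$ passes it to $\sigma$ and outputs the reply. At all other steps, $\CA$ outputs the least priority of $\CR$. On input $\langle\bar w,\bar x\rangle$, the reports form a legal sequence of moves of Player~I. By Fact~\ref{fact:max}, $\CA$ accepts if and only if the sequence of replies is in $L_\CR$. As $\sigma$ is winning, this happens if and only if the sequence of reports is in $L$, which by~\eqref{eq:types} is equivalent to $\varphi(\bar w,\bar x)$. So $\CA$ is a deterministic witness of index $\CR$.
\end{proof}

\section{Index quantifiers over trees}

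\begin{theorem}[\cite{knps}]\label{thm:trees}
For each $D\in\{\dt,\nd\}$, the theory of the full binary tree in MSO extended by the single quantifier $\qI^D_{\CW_{0,1}}$ is undecidable.
\end{theorem}

Fix $D$. We first express boundedness, then use it to compare cardinalities, and finally encode a Minsky machine. We use the same letters for set variables and for their values.

\subsection{Expressing boundedness}

Every node $y$ can be written uniquely as $u\dR^k$, where $u$ does not end with $\dR$. Put $\topn(y)=u$ and $\len(y)=k$. Call a set $Z$ of nodes \emph{independent} if $\topn(y)$ and $\topn(y')$ are incomparable for all distinct $y,y'\in Z$. Define
\[\bnd(Z)\ \equiv\ \forall Y\subseteq Z.\ \qI^D_{\CW_{0,1}}X.\ \psi(Y,X),\qquad\text{where}\quad\psi(Y,X)\ \equiv\ \forall x\in X.\,\exists y\in Y.\ y\in x\dR^*.\]
Here a witness reads only $Y$ and $X$.

\begin{lemma}\label{lem:bnd}
An independent set $Z$ satisfies $\bnd(Z)$ if and only if $\len$ is bounded on $Z$.
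\end{lemma}

\begin{proof}
Suppose that $\len\le n$ on $Z$. For $Y\subseteq Z$, the formula $\psi(Y,X)$ says that for each $x\in X$ one of $x,x\dR,\dots,x\dR^n$ is in $Y$. A deterministic safety automaton can check this. Along each maximal path of right edges, it counts the steps since the earliest node of $X$ still waiting for a node of $Y$, and rejects if the count exceeds $n$.

Now suppose that $\len$ is unbounded on $Z$ and that $\bnd(Z)$ holds. Choose nodes $y_q\in Z$, indexed by the rationals, with pairwise distinct values of $\len$. For each real $r$, let
\[Y_r=\{y_q\mid q<r\}.\]
Let $\CA_r$ be a safety witness for $Y_r$, and let $F_r$ be the finite set of those $y\in Y_r$ for which $\len(y)$ is at most the number of states of $\CA_r$. Up to renaming states, there are only countably many pairs $(\CA_r,F_r)$, so two reals $r<r'$ give the same pair. We obtain sets $Y=Y_r\subsetneq Y'=Y_{r'}$ with a common witness $\CA$, such that $\len(y)$ exceeds the number of states of $\CA$ for every $y\in Y'\setminus Y$.

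Pick $y^*\in Y'\setminus Y$ and put $X=\{\topn(y^*)\}$. Then $\psi(Y',X)$ holds, whereas $\psi(Y,X)$ fails by independence. Take an accepting run of $\CA$ on $\langle Y',X\rangle$. We remove the nodes of $Y'\setminus Y$ by pumping.

For each $y\in Y'\setminus Y$, two of the nodes $\topn(y)\dR,\ \topn(y)\dR^2,\ \dots,\ y$ carry the same state. Call the upper one $v$ and the lower one $v'$. By independence, $y$ is the only node of $Y'\cup X$ in the subtree of $v$, and it lies in the subtree of $v'$. Repeat forever the part of the run on the subtree of $v$ minus the subtree of $v'$. This gives a run on the tree with no marked nodes, which starts in the state of $v$ and uses only priority $0$. Substitute this run at $v$.

These substitutions take place in pairwise disjoint subtrees, so we can make them all at once. The result is an accepting run on $\langle Y,X\rangle$. This is a contradiction, since $\CA$ is a witness for $Y$.
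\end{proof}

\subsection{Comparing cardinalities}

The nodes $\dR^n\dL\dR^k$, for $k\in\N$, are called the \emph{cells} of \emph{row} $n$. For a set $A$ of cells, let $A_n$ be its part in row $n$. A \emph{selector} is a set $P$ of cells with exactly one cell $P(n)$ in each row $n$. A \emph{weighting} is a function $f$ from cells to $\N$. We represent it by the set $\{c\dL\dR^{f(c)}\mid c\text{ a cell}\}$, and we represent $N\subseteq\N$ by $\{\dR^n\mid n\in N\}$. MSO can quantify over all these objects.

Given $f$, $P$, and $N$, the set $\{P(n)\dL\dR^{f(P(n))}\mid n\in N\}$ is MSO-definable and independent. By Lemma~\ref{lem:bnd}, we can therefore say that the sequence $f\circ P$ is bounded on $N$. So the following property of sets of cells $A,B$, modelled on the asymptotic mixes of~\cite{bpt}, is expressible:
\begin{quote}
$\mix(A,B)$: for every weighting $f$ there is a weighting $g$ such that for every selector $P\subseteq A$ there is a selector $P'\subseteq B$ for which $f\circ P$ and $g\circ P'$ are bounded on the same subsets of $\N$.
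\end{quote}

\begin{lemma}\label{lem:mix}
Let $A,B$ be sets of cells with $\sup_n|A_n|<\infty$.
\begin{enumerate}
\item[(a)] If $|A_n|\le|B_n|$ for all $n$, then $\mix(A,B)$ holds.
\item[(b)] If $|A_n|>|B_n|$ for all $n$, then $\mix(A,B)$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take an injection $\iota\colon A\to B$ that preserves rows. Choose $g$ with $g(\iota(c))=f(c)$ for $c\in A$, and put $P'=\iota(P)$. Then $g\circ P'=f\circ P$.

For (b), there is $d\ge1$ such that $|A_n|=d$ for infinitely many $n$. Rename these rows bijectively by the vectors $v\in\N^d$. Let $f$ give weight $v_i$ to the $i$-th cell of $A_v$, and weight $0$ to all remaining cells. For $i=1,\dots,d$, let $P_i\subseteq A$ be a selector that picks the $i$-th cell of every $A_v$.

Suppose that $\mix(A,B)$ holds. Take the resulting $g$ and $P'_1,\dots,P'_d\subseteq B$, and put $g_i(v)=g(P'_i(v))$. Then $g_i$ is bounded on a subset of $\N^d$ if and only if the $i$-th coordinate is bounded on it.

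We choose a vector $v$ one coordinate at a time, starting with $v_1=0$. Given $v_i$ with $i<d$, let $b_i$ bound $g_i$ on the set $\{u\in\N^d\mid u_i=v_i\}$. Coordinate $i+1$ is bounded on the set $\{u\in\N^d\mid g_{i+1}(u)\le b_i\}$, and we choose $v_{i+1}$ above this bound. The final vector satisfies $g_i(v)\le b_i<g_{i+1}(v)$ for all $i<d$. So $B_v$ contains cells of $d$ different weights, contradicting $|B_v|<d$.
\end{proof}

\subsection{Encoding a Minsky machine}

A \emph{Minsky machine} has finitely many states, a finite set $\Delta$ of transitions, and two counters $a,b$ over $\N$. Each transition increments a counter, decrements it, or checks that it is zero. It is undecidable whether a given machine has an \emph{accepting run}, that is, a non-empty run from the initial state with both counters zero to the final state~\cite{minsky}.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
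We write a run as a word in $(\Delta a^*b^*)^+$, where the \emph{segment} in $a^*b^*$ after each transition gives the new counter values in unary. The segment before the first transition is empty. Call a word of this shape \emph{well-formed} if its transitions form a path from the initial to the final state, and the segment before each zero check has no letter of the checked counter. This is a regular property.

Take an occurrence of a transition $\delta$ in a well-formed word, and one of the two counters. Let $E$ and $F$ be the sets of positions carrying the letter of this counter in the segments just before and just after $\delta$, respectively. Add the position of $\delta$ to $E$ if $\delta$ increments this counter, and to $F$ if it decrements it. The counter is updated correctly if and only if $|E|=|F|$. Call both $(E,F)$ and $(F,E)$ \emph{tests}. Being a test is MSO-definable. A well-formed word describes an accepting run if and only if every test $(E,F)$ satisfies $|E|\le|F|$.

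Consider the sentence stating that the cells can be labelled so that:
\begin{enumerate}
\item each row spells a well-formed word followed by blanks;
\item the lengths of these words are bounded;
\item $\mix(A,B)$ holds for all sets of cells $A,B$ such that, for every $n$, the pair $(A_n,B_n)$ is a test in the word of row $n$.
\end{enumerate}
Condition~2 is expressed by applying $\bnd$ to the independent set of the last non-blank cells of the rows. So the sentence belongs to our logic, and it is computable from the machine.

If the machine has an accepting run, write this run in every row. Conditions~1 and~2 are clear, and Condition~3 follows from Lemma~\ref{lem:mix}(a).

If the machine has no accepting run, take any labelling satisfying Conditions~1 and~2. In each row $n$ we can choose a test $(A_n,B_n)$ with $|A_n|>|B_n|$. The sizes $|A_n|$ are bounded by Condition~2, so Condition~3 fails by Lemma~\ref{lem:mix}(b).

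Thus the sentence is true if and only if the machine has an accepting run.
\end{proof}

\section{Conclusions}

Over $\omega$-words, Lemma~\ref{lem:game} gives an explicit form for the eliminated quantifier: a finite union of languages $K_{s,e}$, selected by solving games without parameters. Waiting for the next factor costs nothing, because the least priority can be inserted freely. This is why we do not need the more general theorem of~\cite{knps} on transducers for games with parameters, which we have not reproved.

Over trees, the only facts about non-deterministic safety automata that we used are that there are countably many of them and that their runs can be pumped forever. The undecidable sentences contain no nested index quantifiers, and apply the quantifier only to the fixed formula $\psi(Y,X)$, which has a single parameter.

\begin{thebibliography}{99}

\bibitem{bkr}
V.~B\'ar\'any, \L.~Kaiser, and A.~Rabinovich.
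Expressing cardinality quantifiers in monadic second-order logic over trees.
\emph{Fundamenta Informaticae}, 100:1--17, 2010.

\bibitem{bpt}
M.~Bojańczyk, P.~Parys, and S.~Toruńczyk.
The MSO+U theory of $(\N,<)$ is undecidable.
In \emph{STACS}, 2016. arXiv:1502.04578.

\bibitem{buchi}
J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem{bl}
J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Transactions of the AMS}, 138:295--311, 1969.

\bibitem{choueka}
Y.~Choueka.
Theories of automata on $\omega$-tapes: a simplified approach.
\emph{Journal of Computer and System Sciences}, 8:117--141, 1974.

\bibitem{hkt}
M.~Holtmann, \L.~Kaiser, and W.~Thomas.
Degrees of lookahead in regular infinite games.
\emph{Logical Methods in Computer Science}, 8(3:24), 2012. arXiv:1209.0800.

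\bibitem{knps}
D.~Kuperberg, D.~Niwiński, P.~Parys, and M.~Skrzypczak.
Generalised quantifiers based on Rabin-Mostowski index.
arXiv:2601.04739, 2026.

\bibitem{minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{mh}
S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theoretical Computer Science}, 32:321--330, 1984.

\bibitem{rabin}
M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Transactions of the AMS}, 141:1--35, 1969.

\bibitem{thomas}
W.~Thomas.
A combinatorial approach to the theory of $\omega$-automata.
\emph{Information and Control}, 48:261--283, 1981.

\bibitem{wagner}
K.~Wagner.
On $\omega$-regular sets.
\emph{Information and Control}, 43:123--177, 1979.

\end{thebibliography}

\end{document}
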